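\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\pp}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\Hinf}{H_{\mathrm{inf}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Calk}{Calk}
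\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator*{\colim}{colim}
\title{Infinitesimal hypercohomology of localizing invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the hypercohomology
\[
\Hinf(A,E)=\lim_{B\twoheadrightarrow A}E(B)
\]
of an arbitrary localizing invariant $E$ on the noncommutative infinitesimal site of an algebra $A$. The homotopy limit runs over all surjections onto $A$ with nilpotent kernel. Corti\~nas introduced this site and proved ([C1, Th.~6.2]) that for rational $K$-theory it yields the fiber of the Jones--Goodwillie character:
\begin{equation}\label{old}
\pi_n\Hinf(A,K^\Q)\cong\pi_n\fib\bigl(K^\Q(A)\to HN(A\otimes\Q)\bigr)\qquad(n\ge1).
\end{equation}
His proof rests on Goodwillie's theorem that this fiber is nil-invariant. A general $E$ comes with no such theorem. We show that there is nevertheless a formula valid for every $E$. The role of the fiber is played by the spectrum of natural transformations out of homotopy $K$-theory:
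\begin{equation}\label{F}
FE(X):=\Nat\bigl(KH,E(X\otimes-)\bigr)\longrightarrow\Nat\bigl(K,E(X\otimes-)\bigr)=E(X).
\end{equation}
Our main result (Th.~4.0) is that if $A=R/I$ is an algebra over a field, presented as a quotient of a free algebra, then
\begin{equation}\label{main}
\Hinf(A,E)\simeq\lim_nFE(R/I^n).
\end{equation}
This is an equivalence of spectra. It requires no assumption on the characteristic, and no connectivity, convergence or nil-invariance assumption on $E$. Over a commutative ground ring $k$ it holds whenever $A$ is a projective $k$-module.

If $A$ is moreover quasi-free, the right hand side of \eqref{main} reduces to $FE(A)$. If $FE$ is nil-invariant, we obtain $\Hinf(A,E)\simeq FE(A)$ for all $k$ and all $A$. This second case contains \eqref{old}, in all degrees, and its integral form, in which the cyclotomic trace replaces the Jones--Goodwillie character (Cor.~5.1). One might hope that $\Hinf(A,E)\simeq FE(A)$ always holds. It does not (Prop.~5.3), so the limit in \eqref{main} cannot be omitted.

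The main step is a computation on the site of the ground ring. We prove that
\begin{equation}\label{point}
\Hinf\bigl(k,E(\cC\otimes-)\bigr)\simeq FE(\cC)
\end{equation}
for every dg category $\cC$, connective or not. Thus $KH$ corepresents the infinitesimal hypercohomology of a point. We also characterize $FE$ as the universal approximation to $E$ which satisfies the Poincar\'e lemma for power series in one central variable.

Finally, [C1] leaves open the problem of realizing the fiber in \eqref{old} as the $K$-theory of a category. Combining our results with a theorem of Efimov we get, for unital $A$ (Th.~6.0),
\begin{equation}\label{cat}
\Hinf(A,K)\simeq\Omega^2K(\Conn(A)).
\end{equation}
Here $\Conn(A)$ consists of the modules over the infinite Weyl algebra in the second Calkin category of $A$.

\smallskip
The closest earlier work is the following. In [C2, Th.~5.0], Corti\~nas proved \eqref{old} for $\Q$-algebras without rationalizing $K$-theory. The commutative site in characteristic zero is treated in [CHW]. Efimov [Ef, \S\S8--9] showed that $\mathbb A^1$-localization of motives is smashing, and that the unit of its kernel corepresents $TC$ on connective rings. In view of 5.2 below, the identification of $FK$ with the fiber of the trace is essentially his theorem, though our proof is different. Approximations of general invariants by means of $\mathbb A^1$-localization are discussed by Mukherjee and Nikolaus [MN, \S7]. The contribution of the present paper is the link with nilpotent extensions expressed by \eqref{main} and \eqref{point}.

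\smallskip
The paper is arranged as follows. Section 1 fixes notation and records two elementary facts about the site of $k$. In section 2 we pass from the Poincar\'e lemma in one variable to that in any set of noncommuting variables. The site of $k$ is computed in section 3, and the main theorem is proved in section 4. Section 5 contains examples and the counterexample. The equivalence \eqref{cat} is obtained in section 6.

\section{Invariants and the infinitesimal site}

\pp{Motives 1.0}
We fix a commutative ring $k$. Algebras are associative $k$-algebras, not necessarily unital, and $\tilde A=k\oplus A$. Limits and colimits of spectra, motives and stable categories are understood in the $\infty$-categorical sense.

Let $U$ be the universal localizing invariant of small $k$-linear stable categories which preserves filtered colimits, and let $\Mot$ be its target ([BGT], [Ef]). The category $\Mot$ is presentable, stable and closed symmetric monoidal, and $U$ is symmetric monoidal. We write $KK(X,Y)$ for mapping spectra. The functor $K=KK(\one,-)$ is nonconnective $K$-theory, and it preserves colimits. For a unital dg algebra or a small $k$-linear category $S$ put $U(S)=U(\Perf S)$. For any algebra put $[A]=\fib(U(\tilde A)\to U(k))$; this is $U(A)$ when $A$ is unital.

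We use localization in the following form.
\begin{itemize}
\item[(L)] Let $S'\subset S$ be a full subcategory. The cofiber of $U(S')\to U(S)$ is the motive of the dg category on the remaining objects whose morphism complexes are the cones of $S(-,y)\otimes^L_{S'}S(x,-)\to S(x,y)$.
\end{itemize}
In particular, if the objects of $S$ are totally ordered and $S(x,y)=0$ for $x>y$, then $U(S)=\bigoplus_xU(S(x,x))$.

Let $\cI\subset\Mot$ be the localizing tensor ideal generated by $[tk[t]]$. If $S$ is $\mathbb N$-graded, the homotopy $s\mapsto st^{\deg s}$ shows that the cofiber of $U(S_0)\to U(S)$ lies in $\cI$. The functor $KH(X)=|K(X\otimes U(k[\Delta^\bullet]))|$ vanishes on $\cI$. If $X\otimes\cI=0$ then $K(X)\simeq KH(X)$.

\pp{Invariants 1.1}
An \emph{invariant} is an exact functor $E$ from $\Mot$ to spectra. We write $E(A)=E([A])$ and $E(\cC)=E(U\cC)$. Every localizing invariant which commutes with $\omega_1$-filtered colimits is of this form ([RSW], [Ef, \S4]). Examples are $K$, $KK(M,-)$, $TC$, $TP$ and their localizations.

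An invariant extends to a limit-preserving functor on $\Pro(\Mot)$. For $Y\in\Mot$, the functor $KK(-,Y)$ carries limits of pro-motives to colimits. For a pro-motive $Z$, Yoneda's lemma gives
\begin{equation}\label{yoneda}
\Nat(KK(Z,-),E)\simeq E(Z).
\end{equation}

Put $Q_m=[tk[t]/t^m]$, and let $Q$ be the pro-motive $\{Q_m\}$. The \emph{curves} on $E$ form the invariant
\[
CE(X)=\lim_mE(X\otimes Q_m).
\]
Adapting the terminology of [C1, 3.5], we call $E$ a \emph{Poincar\'e} invariant if $CE=0$.

\pp{Infinitesimal hypercohomology 1.2}
A \emph{deformation} is a surjection of algebras with nilpotent kernel. A functor on algebras is \emph{nil-invariant} if it inverts deformations. An algebra $R$ is \emph{quasi-free} if homomorphisms out of $R$ lift along deformations.

Let $\inf(A)$ be the category of deformations $B\to A$, and put $\Hinf(A,G)=\lim_{\inf(A)}G$. This is nil-invariant in $A$ and preserves limits in $G$. It maps to $G(A)$, and the map is an equivalence if $G$ is nil-invariant ([C1, 5.0]). Let $R\to A$ be a surjection with $R$ quasi-free, and let $I_q$ be the kernel of the map $R^{*(q+1)}\to A$ out of the coproduct. By [C1, Lemma 5.1],
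\begin{equation}\label{cech}
\Hinf(A,G)\simeq\lim_{[q]\in\Delta}\lim_mG(R^{*(q+1)}/I_q^m).
\end{equation}

\pp{The site of $k$ 1.3}
The algebra $k$ is quasi-free, since idempotents lift. Its $(q+1)$-fold coproduct $P^q$ is freely generated by idempotents $e_0,\dots,e_q$. Write $P^q_m$ for the quotient of $P^q$ by the $m$-th power of the ideal $(e_i-e_0)_i$. Put
\[
\Pi=\lim_{q,m}\,[P^q_m]\in\Pro(\Mot),\qquad
E^\flat(X)=\Hinf(k,E(X\otimes-))=\lim_{q,m}E(X\otimes[P^q_m]).
\]
Projection to $P^0_1=k$ gives a natural map $\epsilon_E:E^\flat\to E$.

\begin{stm}{Lemma 1.4}
Let $\Gamma_q$ be the quiver with two vertices and $q$ arrows in each direction. As an algebra mapping to $\tilde k=k\times k$, and compatibly with $m$, $\tilde P^q_m$ is the quotient of the path algebra of $\Gamma_q$ by the paths of length $\ge m$. In particular $P^q_m$ is $k$-projective.
\end{stm}

\begin{proof}
This is an explicit case of the tubular neighborhood theorem of [CQ]. Let $B$ be a unital algebra, $J$ an ideal with $J^m=0$, and $e\in B$ an idempotent. In the Peirce decomposition defined by $e$, an element of $e+J$ is a matrix $\left(\begin{smallmatrix}1-a&x\\y&b\end{smallmatrix}\right)$ with $a,b,x,y\in J$. It is idempotent if and only if
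\[
a-a^2=xy,\qquad b-b^2=yx,\qquad ax=xb,\qquad ya=by.
\]
Let $c(z)\in z\mathbb Z[[z]]$ be the compositional inverse of $z-z^2$. The first two equations say that $a=c(xy)$ and $b=c(yx)$, and they imply the other two. So $x$ and $y$ can be chosen freely. Hence both algebras, with their augmentation ideals, represent the same functor of $(B,J)$.
\end{proof}

\begin{stm}{Lemma 1.5}
For every algebra $A$ and every invariant $E$, the map $\Hinf(A,E^\flat)\to\Hinf(A,E)$ has a section.
\end{stm}

\begin{proof}
Let $B\in\inf(A)$ and $P=P^q_m$. Then $B\otimes P\to A\otimes k=A$ is a deformation. As $P$ is flat, $[B]\otimes[P]$ is the total fiber of $U$ on the square with vertices $\tilde B\otimes\tilde P$, $\tilde B$, $\tilde P$, $k$. So the inclusion $B\otimes P\subset\tilde B\otimes\tilde P$ induces a natural map $[B\otimes P]\to[B]\otimes[P]$, which is the identity for $P=k$. The section is the composite
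\[
\lim_BE(B)\to\lim_{B,q,m}E(B\otimes P^q_m)\to\lim_{B,q,m}E([B]\otimes[P^q_m]).\qedhere
\]
\end{proof}

\pp{Traces 1.6}
The functor $THH$, from $\Mot$ to $THH(k)$-modules in cyclotomic spectra, is symmetric monoidal and preserves colimits. We use the integral $TC$ of [NS],
\[
TC=\fib\Bigl(THH^{h\T}\to\prod\nolimits_p(THH^{tC_p})^{h\T}\Bigr).
\]
We write $HN$, $HC$ and $HP$ for the homotopy fixed points, the homotopy orbits and the Tate construction of the circle action on $THH\otimes\Q$. Put
\[
K^{\mathrm{inv}}=\fib(K\to TC),\qquad K^{\mathrm{inf}}_\Q=\fib(K\otimes\Q\to HN).
\]
We need two known facts.
\begin{itemize}
\item[(T1)] $K^{\mathrm{inv}}$, $K^{\mathrm{inf}}_\Q$ and $HP$ are nil-invariant on algebras. See respectively [DGM] or [Ra, Th.~1.1.1], [G2], and [G1].
\item[(T2)] $TC/p$ preserves colimits of connective cyclotomic spectra ([CMM, Cor.~2.15]).
\end{itemize}

\section{The Poincar\'e lemma in noncommuting variables}

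A \emph{weighted quiver} $\Gamma$ is a quiver, possibly infinite, whose arrows carry positive integer weights. We write $\Gamma_{\mathrm v}$ for its set of vertices, $k\Gamma$ for its path category, and $k\Gamma/m$ for the quotient by the paths of weight $\ge m$. If $M$ is a bimodule over a $k$-linear category $S$, then $T_S(M)/m$ is the tensor category modulo the tensors of degree $\ge m$. Consider the pro-motives
\begin{align*}
\langle\Gamma\rangle&=\{\fib(U(k\Gamma/m)\to U(k\Gamma_{\mathrm v}))\}_m,\\
\langle S;M\rangle&=\{\fib(U(T_S(M)/m)\to U(S))\}_m.
\end{align*}
This section is devoted to the following theorem.

\begin{stm}{Theorem 2.0}
Let $E$ be a Poincar\'e invariant.
\begin{itemize}
\item[i)] $E\langle\Gamma\rangle=0$ for every weighted quiver $\Gamma$.
\item[ii)] $E\langle S;S\otimes V\otimes S\rangle=0$ for every $k$-projective unital algebra $S$ and every free $k$-module $V$.
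\end{itemize}
\end{stm}

We prepare the proof with two lemmas. The first is a form, for pro-motives, of the cyclic invariance familiar from trace theories [Ka]. Part a) of the second is Lazard elimination.

\begin{stm}{Lemma 2.1}
Let $f:D\to S$ be a $k$-linear functor and $X$ the $(S,D)$-bimodule $S(f-,-)$. Assume that $X$ is flat over $D$. Let $Y$ be a $(D,S)$-bimodule. Then the functor $T_D(Y\otimes_SX)\to T_S(X\otimes_DY)$ determined by $f$ induces an equivalence
\[
\langle D;Y\otimes_SX\rangle\simeq\langle S;X\otimes_DY\rangle.
\]
\end{stm}

\begin{proof}
Write $T$ and $T'$ for the two tensor categories. They are the full subcategories of $G=T_{D\sqcup S}(X\oplus Y)$ on the objects of $D$ and of $S$. Grade $G$ by the number of factors $Y$, and put $Z=\{\fib(U(G/G_{\ge m})\to U(G_0))\}_m$. In block form,
\[
G=\begin{pmatrix}T&T\otimes_DY\\X\otimes_DT&S\oplus X\otimes_DT\otimes_DY\end{pmatrix}.
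\]
Let $G^{(m)}$ be the quotient obtained by putting $T/m$ in place of $T$ in each block. The kernel of $G\to G^{(m)}$ lies between $G_{>m}$ and $G_{\ge m}$, so $Z$ can be computed from the $G^{(m)}$. By flatness,
\[
(X\otimes_DT/m)\otimes^L_{T/m}(T/m\otimes_DY)=X\otimes_DT/m\otimes_DY.
\]
By (L), the cofiber of $U(T/m)\to U(G^{(m)})$ is therefore $U(S)$. It maps by an equivalence to the cofiber of $U(D)\to U(G_0)$. Hence $T\subset G$ induces $\langle D;Y\otimes_SX\rangle\simeq Z$.

As $X$ is projective over $S$, the same argument applies with $D$ and $S$ interchanged. So $T'\subset G$ induces $\langle S;X\otimes_DY\rangle\simeq Z$.

Define a graded functor $\rho:G\to T'$ as follows. It is $f$ on $D$ and the identity on $S$. It sends an element of $X$ to the morphism of $S$ which that element is. It sends $y\in Y$, with target $d$, to $1_{f(d)}\otimes y$. Then $\rho$ is the identity on $T'$, so it induces an equivalence $Z\to\langle S;X\otimes_DY\rangle$. Its restriction to $T$ is the functor of the statement.
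\end{proof}

\begin{stm}{Lemma 2.2}
Let $\Gamma$ be a weighted quiver.
\begin{itemize}
\item[a)] Let $\Gamma'\subset\Gamma$ be a subquiver containing all vertices. Let $\Gamma''$ have the same vertices, and as arrows the paths $a\gamma$, where $a$ is an arrow outside $\Gamma'$ and $\gamma$ is a possibly empty path in $\Gamma'$. Then $\langle\Gamma'\rangle\oplus\langle\Gamma''\rangle\to\langle\Gamma\rangle$ is an equivalence.
\item[b)] Let $L\Gamma$ have as vertices the arrows of $\Gamma$, and one arrow $b\to a$, of the weight of $a$, for each path $ab$ of length two. The functor $kL\Gamma\to k\Gamma$ which sends this arrow to $a$ induces $\langle L\Gamma\rangle\simeq\langle\Gamma\rangle$.
\end{itemize}
\end{stm}

\begin{proof}
a) Put $D=k\Gamma_{\mathrm v}$ and $S_n=k\Gamma'/n$. Let $M_n$ be spanned by the arrows outside $\Gamma'$ of weight $<n$, and put $Y_n=M_n\otimes_DS_n$. Lemma 2.1 gives equivalences $\langle D;Y_n\rangle\to\langle S_n;S_n\otimes_DY_n\rangle$, natural in $n$. The double towers $T_D(Y_n)/m$ and $T_{S_n}(S_n\otimes_DY_n)/m$ consist of quotients of $k\Gamma''$ and of $k\Gamma$. Each quotient has bounded weight, and its kernel lies in weights $\ge\min(n,m)$. So these towers are pro-isomorphic to the towers of weight truncations. The limit over $n$ thus identifies $\langle\Gamma''\rangle$ with the fiber of the retraction $\langle\Gamma\rangle\to\langle\Gamma'\rangle$.

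b) Take $D=k(L\Gamma)_{\mathrm v}$ and $S=k\Gamma_{\mathrm v}$, and let $f$ send an arrow to its target. Let $Y_n$ have one basis element, going from the source of $a$ to the object $a$, for each arrow $a$ of weight $<n$. Then $X\otimes_DY_n$ and $Y_n\otimes_SX$ are spanned by the arrows of weight $<n$ of $\Gamma$ and of $L\Gamma$. Apply Lemma 2.1 and pass to the limit over $n$.
\end{proof}

\begin{proof}[Proof of Theorem 2.0]
i) Suppose all weights of $\Gamma$ are $\ge w$. We construct a quiver $\Gamma^+$ with weights $\ge w+1$, and a weight-preserving functor $k\Gamma^+\to k\Gamma$ which induces $E\langle\Gamma^+\rangle\simeq E\langle\Gamma\rangle$.

By 2.2 b) we may assume that each vertex carries at most one loop. Order the vertices totally. Let $\Gamma'$ consist of the arrows $u\to v$ of weight $w$ with $u\le v$. By (L), $\langle\Gamma'\rangle\simeq\{X\otimes Q_{\lceil m/w\rceil}\}_m$, where $X$ is a sum of copies of $\one$ indexed by the loops of $\Gamma'$. Hence $E\langle\Gamma'\rangle=CE(X)=0$, and by 2.2 a) we may replace $\Gamma$ by $\Gamma''$. Now every arrow of weight $w$ is strictly decreasing. By (L) again, the subquiver formed by these arrows has zero pro-motive. A second application of 2.2 a) removes them and gives $\Gamma^+$.

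Iteration gives a tower $\cdots\to\langle\Gamma^{++}\rangle\to\langle\Gamma^+\rangle\to\langle\Gamma\rangle$ of levelwise maps, all inverted by $E$. At each level $m$ this tower is eventually zero. Interchanging the two limits gives $E\langle\Gamma\rangle=0$.

ii) Lemma 2.1, with $D=k$ and $Y=V\otimes S$, identifies the pro-motive with $\langle k;V\otimes S\rangle$. As $V\otimes S$ is projective, this is a retract of $\langle\Gamma\rangle$ for a quiver with one vertex.
\end{proof}

\section{The infinitesimal site of the ground ring}

We now determine the pro-motive $\Pi$ of 1.3.

\begin{stm}{Theorem 3.0}
\begin{itemize}
\item[i)] $(CE)^\flat=0$ for every invariant $E$.
\item[ii)] There is a map of motives $\one\to\bh$ with cofiber in $\cI$, such that $\bh\otimes\cI=0$ and, naturally in $Y\in\Mot$,
\[
KK(\Pi,Y)\simeq K(\bh\otimes Y)\simeq KH(Y),\qquad\lim_{q,m}Y\otimes[P^q_m]\simeq\iHom(\bh,Y).
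\]
These equivalences are compatible with the maps from $K(Y)$ and to $Y$.
\end{itemize}
\end{stm}

The motive $\bh$ will be built from the finite representations of the algebras $P^q_m$. The duality used for this follows Efimov's treatment of $k[t]$ by trace-class maps in [Ef].

\pp{Duality 3.1}
Let $\{Z_m\}$ be a tower of motives and $\{V_m\}$ a direct sequence with colimit $V$. Suppose given a map of sequences $V_m\to\iHom(Z_m,\one)$. We say that the two are \emph{in duality} if for each $r$ there are $m\ge r$ and $c:\one\to V_m\otimes Z_r$ such that the composites
\[
Z_m\xrightarrow{1\otimes c}Z_m\otimes V_m\otimes Z_r\to Z_r,\qquad
V_r\xrightarrow{c\otimes1}V_m\otimes Z_r\otimes V_r\to V_m
\]
are homotopic to the transition maps. This property passes to tensor products, and to direct summands compatible with the pairings. When it holds, the natural maps
\begin{equation}\label{dual}
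K(V\otimes Y)\to\colim_mKK(Z_m,Y),\qquad\lim_mZ_m\otimes Y\to\iHom(V,Y)
\end{equation}
are equivalences. Indeed, $c$ defines maps $KK(Z_r,Y)\to K(V_m\otimes Y)$ and $\iHom(V_m,Y)\to Z_r\otimes Y$, and these are inverse to the given ones up to transition maps.

\medskip
Let $T$ be the path algebra of a finite quiver. Write $D$ for the span of the vertices, $M$ for the span of the arrows, $\fm$ for the ideal generated by $M$, and $T_m=T/\fm^m$. For a unital algebra $S$ with a surjection onto $D$, let $\cR(S)$ be the thick subcategory generated by $D$ in the derived category of left $S$-modules. It is contravariant in $S$. The derived tensor product over $S$ embeds it in $\Fun_k(\Perf S,\Perf k)$. This gives a map $U(\cR(S))\to\iHom(U(S),\one)$, natural in $S$.

\begin{stm}{Lemma 3.2}
\begin{itemize}
\item[a)] $\colim_m\cR(T_m)\simeq\cR(T)$.
\item[b)] The cofiber of $U(\cR(D))\to U(\cR(T))$ lies in $\cI$.
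\item[c)] $U(\cR(T))$ is the fiber of a map between motives of ordinary unital algebras.
\item[d)] $\{U(T_m)\}$ and $\{U(\cR(T_m))\}$ are in duality.
\end{itemize}
\end{stm}

\begin{proof}
a) For $m\ge2$, the $T_m$-module $D$ has a projective resolution with terms $T_m\otimes_DM^{\otimes_Dl_i}$, where $l_{2j}=jm$ and $l_{2j+1}=jm+1$. The differentials move tensor factors into $T_m$. So $\Ext^i_{T_m}(D,D)$ is concentrated in path length $l_i$. For $i\ge2$ this length changes with $m$, and the transition maps vanish. For $i\le1$ the group equals $\Ext^i_T(D,D)$. As $\Ext_T^i(D,D)=0$ for $i\ge2$, the functor in a) is an equivalence on the endomorphisms of the generator.

b) The dg algebra $R\End_T(D)$ is the Koszul dual $D\oplus M^*[-1]$ of $T$. It is graded by path length, with $D$ in degree zero.

c) Each $\fm^j$ is a finitely generated projective left module. So $\cR(T)$ consists of perfect complexes. Put $L=\colim_j\Hom_T(\fm^j,T)$ and consider the triangle
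\[
\colim_jR\Hom_T(T/\fm^j,T)\to T\to L.
\]
The first term lies in the localizing subcategory generated by $D$. Also $R\Hom_T(D,L)=0$, because $\fm^j\otimes_T\fm=\fm^{j+1}$. Hence $L$ computes the endomorphisms of the generator $T$ in the Verdier quotient by $\cR(T)$. It is concentrated in degree zero, which proves c).

d) Tensoring the localization sequence of c) with $\Perf(T_r)$ identifies $\cR(T)\otimes\Perf(T_r)$ with the category of those perfect $(T,T_r)$-bimodules whose underlying $T$-module lies in the localizing subcategory generated by $D$. The bimodule $T_r$ is one of them, as it has the resolution
\[
0\to T\otimes_DM\otimes_DT_r\to T\otimes_DT_r\to T_r\to0.
\]
By a), it is the restriction of an object $c\in\cR(T_m)\otimes\Perf(T_r)$ for some $m\ge r$. The homology of $c$ is $T_r$, in degree zero, so $c$ is the $(T_m,T_r)$-bimodule $T_r$. The two composites of 3.1 are therefore induced by extension and restriction of scalars along $T_m\to T_r$.
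\end{proof}

We apply the lemma twice. For the quiver with one loop, write $U(\cR(k[t]))=\one\oplus\bn$. Then $\bn$ is the colimit of a sequence in duality with $\{Q_m\}$. The category $\cR(k[t])$ consists of the perfect complexes on $\mathbb P^1$ supported at $0$. Since $U(\mathbb P^1)=\one\oplus\one$, with basis $\mathcal O$ and $\mathcal O_0$, localization gives
\begin{equation}\label{nil}
\Sigma\bn\simeq[tk[t]].
\end{equation}

Next take $D=\tilde k$. The categories $\cR_q=\colim_m\cR(\tilde P^q_m)$ form a simplicial object. The maps $k\to\tilde P^q_m\to k$ give a simplicial splitting $U(\cR_q)=\one\oplus\bh_q$, in which the projection to $\one$ is induced by the forgetful functor. We have $\bh_0=\one$, and we put
\[
\bh=|\bh_\bullet|.
\]
By Lemma 1.4, Lemma 3.2 applies for each $q$. So the cofiber of $\one\to\bh$ lies in $\cI$. Write $\Pi Q=\lim_{q,m}[P^q_m]\otimes Q_m\in\Pro(\Mot)$. Applying \eqref{dual} in each simplicial degree, we get
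\begin{equation}\label{four}
\begin{aligned}
KK(\Pi,Y)&\simeq K(\bh\otimes Y),&\lim_{q,m}Y\otimes[P^q_m]&\simeq\iHom(\bh,Y),\\
KK(\Pi Q,Y)&\simeq K(\bh\otimes\bn\otimes Y),&(CK)^\flat(Y)&\simeq KK(\bh\otimes\bn,Y).
\end{aligned}
\end{equation}

\begin{stm}{Lemma 3.3}
$THH(\bh)=0$.
\end{stm}

\begin{proof}
We have $\cR_q=\Perf(\Lambda_q)$ for the simplicial dg algebra $\Lambda_q=\colim_mR\End_{\tilde P^q_m}(D)$. The forgetful functor gives a map $\Lambda_q\to\End_k(D)=M_2(k)$.

For a $k$-projective algebra $S$, the map $R\End_S(D)\to\End_k(D)$ is the projection of the Hochschild cochain complex $C^*(S,\End_kD)$ to degree zero. Its fiber has cohomology $\Der(S,\End_kD)$ in degree $1$ and $\Ext^i_S(D,D)$ in degrees $i\ge2$. Take $S=\tilde P^q_m$ and pass to the colimit over $m$. The $\Ext$ groups disappear, by the proof of 3.2 a). A derivation into $\End_kD$ kills the square of $\ker(P^q\to k)$, and $P^q$ is a coproduct. So what remains is
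\[
\Der(P^q,\End_kD)=\Der(P^0,\End_kD)^{q+1}.
\]
The faces and degeneracies omit and repeat coordinates. This simplicial abelian group is contractible, whence $|\Lambda_\bullet|\simeq M_2(k)$.

Now $THH$ commutes with geometric realizations of algebras. So the forgetful functor induces $|THH(\cR_\bullet)|\simeq THH(k)$. The fiber of this map is $THH(\bh)$.
\end{proof}

\begin{stm}{Lemma 3.4}
Let $X_\bullet$ be a simplicial motive with $THH(|X_\bullet|)=0$. Suppose each $X_q$ is a retract of the fiber of a map between motives of ordinary unital algebras. Then $K(|X_\bullet|\otimes\bn\otimes Q_r)=0$ for all $r$.
\end{stm}

\begin{proof}
Put $Y_q=X_q\otimes\bn\otimes Q_r$ and $Y=|Y_\bullet|$. Then $THH(Y)=0$, since $THH$ is monoidal. By \eqref{nil}, each $THH(Y_q)$ is $(-2)$-connective. Moreover $Y_q$ lies in the thick subcategory generated by the fibers of the maps $U(S[t]/t^r)\to U(S)$, with $S$ an ordinary unital algebra. So by (T1), the functors $K^{\mathrm{inv}}$, $K^{\mathrm{inf}}_\Q$ and $HP$ vanish on $Y_q$. Using (T2), we get for every prime $p$
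\[
K(Y)/p\simeq|TC(Y_\bullet)/p|\simeq TC(Y)/p=0.
\]
Since $HC$ preserves colimits, we also get
\[
K(Y)\otimes\Q\simeq|HN(Y_\bullet)|\simeq|\Sigma HC(Y_\bullet)|\simeq\Sigma HC(Y)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 3.0]
By 3.2 c) and 3.3, Lemma 3.4 applies to $\bh_\bullet$. With \eqref{four}, it gives
\[
KK(\Pi Q,Q)\simeq\lim_rK(\bh\otimes\bn\otimes Q_r)=0.
\]
So the projection $\Pi Q\to Q$ is null in $\Pro(\Mot)$. Apply the limit-preserving extension of the functor $Z\mapsto E(-\otimes Z)$. We find that $\epsilon_{CE}:(CE)^\flat\to CE$ is null as a natural transformation, for every invariant $E$.

By Lemma 1.5, the map $\Hinf(k,\epsilon_{CE})$ has a section. As it is null, its target $\Hinf(k,CE)$ is zero. Replacing $E$ by $E(X\otimes-)$ gives i).

For $E=K$, part i) and \eqref{four} say that $KK(\bh\otimes\bn,-)=0$. So $\bh\otimes\bn=0$, and $\bh\otimes\cI=0$ by \eqref{nil}. Hence both maps $K(\bh\otimes Y)\to KH(\bh\otimes Y)\leftarrow KH(Y)$ are equivalences. The rest of ii) is the first line of \eqref{four}; the compatibilities are given by simplicial degree zero.
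\end{proof}

\pp{Remark 3.5}
The trace theorems (T1) enter only in Lemma 3.4, for split extensions of ordinary rings. They serve to show that a single map of pro-motives is null. This is why the conclusion holds for invariants which have no trace theorem of their own.

\section{The hypercohomology of a localizing invariant}

Recall the invariant $FE$ and the map $FE\to E$ from \eqref{F}.

\begin{stm}{Theorem 4.0}
Let $k$ be a commutative ring and $E$ an invariant.
\begin{itemize}
\item[i)] For every motive $X$ there is a natural equivalence
\[
FE(X)\simeq\Hinf(k,E(X\otimes-)).
\]
The invariant $FE$ is Poincar\'e, and $FE\to E$ is terminal among maps from Poincar\'e invariants to $E$.
\item[ii)] For every algebra $A$, the map $\Hinf(A,FE)\to\Hinf(A,E)$ is an equivalence. There is thus a natural map $\Hinf(A,E)\to FE(A)$ over $E(A)$. It is an equivalence for all $A$ if and only if $FE$ is nil-invariant.
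\item[iii)] Let $A$ be $k$-projective, and write $A=R/I$ with $R$ a free algebra. Then
\[
\Hinf(A,E)\simeq\lim_nFE(R/I^n).
\]
If $A$ is also quasi-free, then $\Hinf(A,E)\simeq FE(A)$.
\end{itemize}
\end{stm}

\begin{proof}
i) By 3.0 ii) and \eqref{yoneda}, $FE\simeq E^\flat$ over $E$. By 3.0 i), $C(E^\flat)=(CE)^\flat=0$.

Let $G$ be any Poincar\'e invariant. Then $G(X\otimes-)$ is Poincar\'e too. By 1.4 and 2.0 i), the map $\lim_mG(X\otimes[P^q_m])\to G(X)$ is an equivalence for each $q$. Hence $\epsilon_G$ is an equivalence.

In particular $\epsilon_{E^\flat}$ is an equivalence. The map $(\epsilon_E)^\flat$ differs from it by the automorphism of
\[
E^{\flat\flat}(X)=\lim_{B,B'\in\inf(k)}E(X\otimes[B]\otimes[B'])
\]
which interchanges $B$ and $B'$. So it is an equivalence as well. By the dual of [Lu, 5.2.7.4], the functor $E\mapsto E^\flat$ is right adjoint to the inclusion of the Poincar\'e invariants.

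ii) Let $G$ be the fiber of $\epsilon_E$. We have just seen that $G^\flat=0$. By Lemma 1.5, $\Hinf(A,G)$ is a retract of $\Hinf(A,G^\flat)=0$. This proves the first assertion. The others follow from 1.2.

iii) Let $V$ be the free module on the generators of $R$. We first check that $\tilde R/I^n$ is $k$-projective. The standard resolution
\[
0\to\tilde R\otimes V\otimes\tilde A\to\tilde R\otimes\tilde A\to\tilde A\to0
\]
shows that the left $\tilde R$-module $\tilde A$ has projective dimension $\le1$. So $I$ is projective, and by induction so is $I^{n+1}=I\otimes_{\tilde R}I^n$. Then $I^n/I^{n+1}=\tilde A\otimes_{\tilde R}I^n$ is projective over $\tilde A$, hence over $k$. The assertion follows.

Next we use a change of variables as in [C1, 3.4]. The unitalization of $R^{*(q+1)}$ is the algebra $\tilde R\langle V^q\rangle$ obtained from $\tilde R$ by freely adjoining the differences $v_i-v_0$. The ideal $I_q$ is generated by $I$ and $V^q$, and
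\[
I_q^{\,mn}\subset(I^n)+(V^q)^m\subset I_q^{\min(m,n)}.
\]
To see the first inclusion, note that $I_q^{mn}$ is spanned by products $r_0w_1r_1\cdots w_jr_j$ with $w_i\in V^q$, $r_i\in I^{a_i}$ and $j+\sum a_i\ge mn$. In such a product either $j\ge m$, or some $a_i\ge n$.

So the tower $\{\tilde R\langle V^q\rangle/I_q^m\}_m$ is pro-isomorphic to the double tower $\{(\tilde R/I^n)\langle V^q\rangle/(V^q)^m\}_{n,m}$. Apply 2.0 ii) to the Poincar\'e invariant $FE$, with $S=\tilde R/I^n$. It shows that the folding map induces an equivalence
\[
\lim_mFE(R^{*(q+1)}/I_q^m)\to\lim_nFE(R/I^n)
\]
for every $q$. By \eqref{cech}, the projection $\alpha:\Hinf(A,FE)\to\lim_nFE(R/I^n)$ is an equivalence. Together with ii), this gives the formula.

If $A$ is quasi-free, there are compatible sections $s:A\to R/I^n$ of the projections $\pi$. Both $s$ and $\pi$ are morphisms of $\inf(A)$. So the projection $\beta:\Hinf(A,FE)\to FE(A)$ satisfies $s\beta\simeq\alpha$ and $\pi\alpha\simeq\beta$. Since $\pi s=1$, the map $\alpha^{-1}s$ is inverse to $\beta$.
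\end{proof}

\pp{Remark 4.1}
In the language of [C1, \S3], part iii) says that $\Hinf(-,E)$ is given by the left derived functor of $FE$. Projectivity of $A$ is automatic over a field. We do not know whether it can be dropped from iii) over other rings. It is not needed in ii), nor in Corollary 5.1.

\section{Examples}

\begin{stm}{Proposition 5.0}
The invariants $F(THH)$, $F(TC)$ and $F(HN)$ are zero.
\end{stm}

\begin{proof}
The class of invariants killed by $F=(-)^\flat$ is closed under limits, cofibers and retracts. By 3.0 i), it contains every $CE$.

The spectrum $THH(X\otimes U(k[t]/t^m))$ is the smash product of $THH(X)$ with the cyclic bar construction of the pointed monoid $\{0,1,t,\dots,t^{m-1}\}$. The latter splits by weight. For $1\le j<m$, its part of weight $j$ is $(\T/C_j)_+$, independently of $m$ ([HM]). Hence $THH_{hC_j}$ is a retract of $C(THH_{h\T})$ for every $j\ge1$.

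So $F$ kills $THH$ and $THH_{hC_p}$. It therefore kills $THH^{hC_p}$ and $THH^{tC_p}$, and also $TC$, by the formula in 1.6. The same argument applies to $THH\otimes\Q$ and gives $F(HN)=0$.
\end{proof}

\begin{stm}{Corollary 5.1}
For every algebra $A$ over any commutative ring $k$,
\begin{gather*}
\Hinf(A,K\otimes\Q)\simeq K^{\mathrm{inf}}_\Q(A),\qquad\Hinf(A,HC)\simeq\Sigma^{-2}HP(A),\\
\Hinf(A,K)\simeq FK(A)\simeq K^{\mathrm{inv}}(A).
\end{gather*}
\end{stm}

\begin{proof}
By 5.0, $FK\simeq FK^{\mathrm{inv}}$. Each map $\tilde A\otimes\tilde P^q_m\to\tilde A\otimes\tilde k$ is a deformation, so $FK^{\mathrm{inv}}(A)\simeq K^{\mathrm{inv}}(A)$ by (T1). Thus $FK$ is nil-invariant, and 4.0 ii) applies. The other two cases are proved in the same way; for $HC$ one uses the fiber sequence $HN\to HP\to\Sigma^2HC$.
\end{proof}

Negative $K$-groups are nil-invariant, so passing to connective $K$-theory does not change $\pi_n\Hinf$ for $n\ge0$. Hence the first equivalence, for $k=\mathbb Z$, contains \eqref{old}. The second is a companion of [C2, Th.~3.0].

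\pp{The universal invariant 5.2}
By 3.0 ii), $F(KK(M,-))\simeq KK(M\otimes\bh,-)$ for every motive $M$. So 4.0 iii) and Yoneda's lemma give, for $k$-projective $A=R/I$, an equivalence in $\Mot$:
\[
\lim_{B\in\inf(A)}[B]\simeq\lim_n\iHom(\bh,[R/I^n]).
\]
The motive $\bh$ is determined by the two properties in 3.0 ii). Indeed, suppose that $\one\to\bh'$ also has cofiber in $\cI$ and that $\bh'\otimes\cI=0$. Then both maps $\bh\to\bh\otimes\bh'\leftarrow\bh'$ are equivalences. In particular $\bh$ is the idempotent algebra $|U(k[\Delta^\bullet])|$ of [Ef, \S8].

\medskip
The last example shows that the tower in 4.0 iii) is necessary.

\begin{stm}{Proposition 5.3}
Let $k=\mathbb F_p$, and let $E$ be an invariant on which $p$ acts invertibly. Then $FE\simeq E$, so that $\Hinf(R/I,E)\simeq\lim_nE(R/I^n)$ for $R$ free. For $p$ odd, $E=TP[1/p]$ and $A=\mathbb F_p[x]/x^2$, the map $\Hinf(A,E)\to FE(A)$ is not an equivalence.
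\end{stm}

\begin{proof}
By \eqref{dual} and \eqref{nil}, the group $\colim_m\pi_0KK(Q_m,Q_r)$ is a summand of $NK_1(k[t]/t^r)$. It is therefore $p$-primary torsion ([We]). So for large $m$ the transition map $Q_m\to Q_r$ is killed by a power of $p$, and the towers $\pi_iE(X\otimes Q_m)$ are pro-zero. Hence $E$ is Poincar\'e, and the first assertion follows from Theorem 4.0.

For the second, $\Hinf(A,E)\simeq\Hinf(\mathbb F_p,E)\simeq E(\mathbb F_p)$. But $TP(A)[1/p]\to TP(\mathbb F_p)[1/p]$ is not an equivalence, by [Ho, Th.~1.1].
\end{proof}

\section{$K$-theory of connections}

Let $W_1=k\langle x,\partial\rangle/(\partial x-x\partial-1)$ be the Weyl algebra, and put $W=\colim_nW_1^{\otimes n}$. A $W$-module is a module over $k[x_1,x_2,\dots]$ with commuting covariant derivatives in all coordinate directions. For a small stable category $\cC$, let $\Calk(\cC)$ be the idempotent completion of $\operatorname{Ind}(\cC)^{\omega_1}/\cC$. Its motive is $\Sigma U(\cC)$. For $k$-linear $\cC$ put
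\[
\Conn(\cC)=\Fun_k(\Perf W,\Calk^2(\cC)),
\]
and write $\Conn(A)=\Conn(\Perf A)$.

\begin{stm}{Theorem 6.0}
For every small idempotent complete $k$-linear stable category $\cC$, there is a natural equivalence
\[
\Omega^2K(\Conn(\cC))\simeq\Hinf(k,K(\cC\otimes-)).
\]
Under it, forgetting the $W$-action induces the canonical map to $K(\cC)$. For a unital algebra $A$,
\[
\Omega^2K(\Conn(A))\simeq\Hinf(A,K)\simeq K^{\mathrm{inv}}(A).
\]
\end{stm}

That some category has this $K$-theory already follows from 5.2 and [RSW]; the theorem exhibits an explicit one. It is not the category of stratified modules considered in [C1, \S7]. The proof needs one lemma, whose second half is analogous to the computation in [Cu].

\begin{stm}{Lemma 6.1}
$U(W)\simeq\bh$ under $\one$.
\end{stm}

\begin{proof}
We verify the two properties in 5.2.

As $1\in W_1$ is a commutator, the unit $THH(k)\to THH(W_1)$ is null as a map of $THH(k)$-modules. So the transition maps in $\colim_nTHH(W_1^{\otimes n})$ are null, and $THH(W)=0$. By \eqref{dual} and Lemma 3.4,
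\[
KK(\bn,\bn\otimes U(W))\simeq\lim_rK(U(W)\otimes\bn\otimes Q_r)=0.
\]
So the map $\bn\to\bn\otimes U(W)$ is null. Since $W\cong\colim_nW^{\otimes n}$, the motive $\bn\otimes U(W)$ is a sequential colimit along null maps. Hence $U(W)\otimes\cI=0$.

It remains to show that $\one\to U(W_1)$ is an equivalence in $\Mot/\cI$; the same then holds for $W$. Grade $W_1$ by $\deg x=1$ and $\deg\partial=-1$, and put $\theta=x\partial$. For $d\ge0$, the parts of degrees $d$ and $-d$ are $x^dk[\theta]$ and $\partial^dk[\theta]$. Let $\cA$ be the category with objects the integers and $\cA(i,j)=(W_1)_{j-i}$. Then $W_1$ is the orbit category of the shift $\sigma$ of $\cA$. By [Ta, Th.~1.5], there is a cofiber sequence in $\Mot/\cI$
\[
U(\cA)\xrightarrow{\sigma-1}U(\cA)\to U(W_1).
\]
Let $c$ be the cone of $x:b\to b+1$. Then $R\Hom(j,c)=0$ for $j\le b$, and $R\Hom(b+1,c)=k[\theta]/\theta=k$. Hence $R\End(c)=k$. So the full subcategories of $\cA$ on intervals satisfy $U(\cA_{[a,b+1]})=U(\cA_{[a,b]})\oplus\one$, the last summand being given by $c$. Also $U(\cA_{[a,a]})=U(k[\theta])\simeq\one$ modulo $\cI$. By induction and passage to the colimit, the objects of $\cA$ define an equivalence $\bigoplus_{\mathbb Z}\one\simeq U(\cA)$ in $\Mot/\cI$. Under it $\sigma$ is the shift. So the cofiber of $\sigma-1$ is $\one$, and it maps to $U(W_1)$ by the unit.
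\end{proof}

\begin{proof}[Proof of Theorem 6.0]
By 3.0 ii) and 6.1, $\Hinf(k,K(\cC\otimes-))\simeq KK(U(W),U(\cC))$.

Efimov's theorem [Ef, Th.~0.4] concerns motives over the sphere spectrum $\mathbb S$. Let $\mathcal B$ be an idempotent complete stable category with countably many isomorphism classes of objects and countable groups of morphisms. The theorem says that the natural map
\[
\Omega^2K(\Fun^{\mathrm{ex}}(\mathcal B,\Calk^2\cC))\to KK_{\mathbb S}(U\mathcal B,U\cC)
\]
is an equivalence.

To apply it, we lift $W$ to the sphere. Attach to the free associative ring spectrum on $x$ and $\partial$ one cell killing $\partial x-x\partial-1$. The base change to $k$ is the dg algebra $k\langle x,\partial,\xi\rangle$ with $d\xi=\partial x-x\partial-1$. It resolves $W_1$, because its associated graded is the standard resolution of $k[x,\partial]$. The infinite tensor power $W_{\mathbb S}$ of this ring spectrum has countable homotopy groups, and $W_{\mathbb S}\otimes k\simeq W$.

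Take $\mathcal B=\Perf(W_{\mathbb S})$. Base change to $k$ and restriction of scalars both preserve exact sequences and filtered colimits, so their adjunction descends to motives. This adjunction identifies the two sides of Efimov's equivalence with $\Omega^2K(\Conn(\cC))$ and $KK(U(W),U(\cC))$. Naturality for $\mathbb S\to W_{\mathbb S}$ gives the assertion about the forgetful functor. The last assertion follows from 4.0 i) and 5.1.
\end{proof}

\end{document}
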